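\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\diff}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\euc}{\mathrm{euc}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\ob}{\mathbf o}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
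\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp chiral curvature bound for non-degeneracy of Poincar\'e--Einstein four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Rm_+$ denote the curvature operator of a Poincar\'e--Einstein 4-manifold, restricted to self-dual 2-forms. Fine proved that the metric is non-degenerate when $\Rm_+<0$. We determine the best possible bound: $\Rm_+\leq 0$ implies non-degeneracy, whilst for every $\epsilon>0$ there is a degenerate Poincar\'e--Einstein metric on $T^*S^2$ with $\Rm_+<\epsilon$. The conformal infinity of each example has a circle symmetry which does not extend to the interior. As a result, local uniqueness in the Dirichlet problem also fails as soon as the bound is relaxed.
\end{abstract}

\section{Introduction}

Let $M$ be the interior of a compact connected 4-manifold $\overline M$, with boundary $X$ and boundary defining function $\rho$. A \emph{Poincar\'e--Einstein} metric on $M$ is a solution of $\Ric(g)=-3g$ for which $\rho^2g$ is a smooth metric on $\overline M$. Its \emph{conformal infinity} is the conformal class that $\rho^2g$ induces on $X$. One says that $g$ is \emph{non-degenerate} when the linearised Einstein operator in Bianchi gauge, $L_g$, has trivial $L^2$-kernel.

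This condition governs the Dirichlet problem, in which one prescribes the conformal infinity. By work of Graham and Lee \cite{GL}, Biquard \cite{Biq00} and Lee \cite{Lee}, if $g$ is non-degenerate then each nearby conformal structure on $X$ is filled by a Poincar\'e--Einstein metric near $g$. The filling is locally unique up to diffeomorphisms which fix the boundary. Biquard and Lee also showed that non-positive sectional curvature implies non-degeneracy.

When $M$ is oriented, the curvature operator of $g$ is the sum of two blocks $\Rm_\pm=W_\pm-\Id$, acting on the bundles $\Lambda^\pm$ of self-dual and anti-self-dual 2-forms. We write $\lambda_\pm$ for their largest eigenvalues. Fine \cite{Fine}, building on his work with Krasnov and Singer in the compact case \cite{FKS}, proved that one block is enough: if $\Rm_+<0$ then $g$ is non-degenerate.

It is natural to expect that this leaves room to spare. On hyperbolic space $L_g\geq 9/8$, which is more than the bound $L_g\geq1$ supplied by the curvature term in the chiral Weitzenb\"ock formula. Meanwhile the best-known degenerate example, the AdS--Schwarzschild metric with horizon radius $1/\sqrt3$ \cite{HP}, has $\sup\lambda_+=3$. Our main result is that the threshold is nonetheless exactly zero, and that the endpoint is allowed.

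\begin{theorem}\label{main}~
\begin{enumerate}
\item An oriented Poincar\'e--Einstein 4-manifold with $\Rm_+\leq0$, or with $\Rm_-\leq 0$, is non-degenerate. In fact $L_g\geq c$ on $L^2$ for some $c>0$.
\item For every $\epsilon>0$ there is a degenerate Poincar\'e--Einstein metric on $T^*S^2$ with
\[
\Rm_+<\epsilon\qquad\text{and}\qquad \|\max(\lambda_+,0)\|_{L^2}<\epsilon .
\]
\end{enumerate}
\end{theorem}

Here $T^*S^2$ is oriented so that the zero section has self-intersection $-2$. The examples are degenerate because they have less symmetry than their boundary.

\begin{theorem}\label{symmetry}
The metrics $g$ in Theorem~\ref{main}(2) can be chosen so that the conformal infinity is invariant under an effective circle action on $X=\RP^3$, only finitely many elements of which extend to isometries of $g$. Consequently there is a smooth path $g_\alpha$ of Poincar\'e--Einstein metrics through $g_0=g$, all with the same conformal infinity, such that for small $\alpha\neq0$ no diffeomorphism fixing $X$ pointwise pulls $g$ back to $g_\alpha$.
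\end{theorem}

Some remarks will place these results in context.

\begin{remarks}~
\begin{enumerate}
\item The first part of Theorem~\ref{main} is a short deduction from a Weitzenb\"ock formula of Biquard and Rollin \cite{BR}, who used it to prove non-degeneracy of self-dual Einstein metrics. See also Biquard and Ozuch \cite{BO}. Artacho \cite{Art} has recently obtained the corresponding estimate by a spinorial method, and used it to show that compact Einstein manifolds with $\Rm_+<0$ are strictly stable. We prove a more flexible statement, Theorem~\ref{positive}, in which the chirality can vary from point to point. It contains both Fine's criterion and the four-dimensional case of the criterion of Biquard and Lee.

\item Most of the work goes into the second part. It shows that $\Rm_+\leq0$ cannot be replaced by a universal smallness condition on $\max(\lambda_+,0)$ in $L^p$, for any $2\leq p\leq\infty$. We do not decide whether a positive threshold exists under further hypotheses, for example when $M$ is a ball or the conformal infinity has positive Yamabe constant.

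\item The examples are made by Biquard's method \cite{Biq13} of gluing an Eguchi--Hanson space into an orbifold point at which $\det\Rm_+=0$. Biquard proved that if $\Rm_+$ has rank two there, then the desingularisations of a non-degenerate orbifold are non-degenerate \cite{Biq18}. We are thus led to rank one, where the eigenvalues are $(0,0,-3)$, as for a K\"ahler--Einstein metric. The difficulty is to cross this value at one point whilst keeping $\Rm_+<\epsilon$ everywhere. We do so close to the complex hyperbolic plane. The idea of approximating asymptotically complex hyperbolic metrics in order to find examples for desingularisation is suggested in \cite{Biq18}.

\item Delay \cite{Delay} recently found Poincar\'e--Einstein metrics with $\pi_1(\overline M,X)=0$ and a boundary Killing field which does not extend. His examples are nine-dimensional, and bifurcate from black holes. Theorem~\ref{symmetry} gives simply connected examples in dimension four. Like Delay's, they contradict an extension theorem asserted by Anderson; that assertion and its proof are discussed in \cite{Delay}.
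\end{enumerate}
\end{remarks}

In \S\ref{background} we collect what we need about gauge fixing, analysis at infinity and the curvature of $\Lambda^+$. The proofs are in \S\ref{proofs}. The first part of Theorem~\ref{main} is proved in \S\ref{s-positive}. The examples are constructed in \S\S\ref{s-pedersen}--\ref{s-gluing}, and shown to be degenerate in \S\ref{s-end}.

\section{Background material}\label{background}

\subsection{The gauge-fixed Einstein equation}

Our conventions are $\Delta=-\nabla^*\nabla$, $(\dv h)_i=-\nabla^jh_{ij}$ and $\dv^*\xi=\nabla_{(i}\xi_{j)}$. The Bianchi operator is $B=\dv+\frac12\diff\tr$. Given any metric $g$, put
\[
\Phi_g(v)=\Ric(g+v)+3(g+v)+\dv^*_{g+v}B_g(v)=E_g+L_gv+Q_g(v).
\]
Here $E_g=\Ric(g)+3g$, the linear term is $L_g=\frac12\Delta_L+3$ with $\Delta_L=\nabla^*\nabla+\cdots$ the Lichnerowicz Laplacian, and the remainder $Q_g(v)$ is a sum of terms of the form
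\begin{equation}\label{Qform}
v*\nabla^2v,\qquad \nabla v*\nabla v,\qquad \Rm*v*v,
\end{equation}
with coefficients depending smoothly on $v$. We have $L_g=D_g+\dv_g^*B_g$, where $D_g$ is the linearisation of $g\mapsto E_g$. When $E_g=0$,
\[
L_g=\tfrac12\nabla^*\nabla-\mathring R,
\]
where $\mathring R$ is the action of curvature on symmetric 2-tensors, with $\mathring Rg=\Ric$.

The following lemma is standard; the maximum principle argument is that of \cite{FLW}.

\begin{lemma}\label{gauge}
Suppose that $g+v$ is a smooth metric, uniformly equivalent to $g$, that $\Phi_g(v)=0$, and that $\xi=B_g(v)$ tends to zero at infinity. Then $\Ric(g+v)=-3(g+v)$.
\end{lemma}

\begin{proof}
We work with the metric $g+v$. The Bianchi identity gives $0=2B\dv^*\xi=\nabla^*\nabla\xi-\Ric(\xi)$. Pair this with $\xi$ and substitute $\Ric=-3(g+v)-\dv^*\xi$, to get
\[
\tfrac12\Delta|\xi|^2-\tfrac12\langle\xi,\diff|\xi|^2\rangle=|\nabla\xi|^2+3|\xi|^2.
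\]
So $|\xi|^2$ has no positive maximum, and $\xi=0$.
\end{proof}

\subsection{Analysis at infinity}

A metric $g$ is \emph{asymptotically hyperbolic of class $C^{2,1/2}$} if $\rho^2g$ is a $C^{2,1/2}$ metric on $\overline M$ for which $|\diff\rho|=1$ on $X$. We write $H^m$ for the $L^2$-Sobolev spaces of $g$ and $C^{j,1/2}_\nu=\rho^\nu C^{j,1/2}$ for its weighted H\"older spaces. If $\nu>3/2$ then $C^{j,1/2}_\nu\subset H^j$. If a 2-tensor $v$ lies in $C^{2,1/2}_{5/2}$, then $\rho^2v$ extends to a $C^{2,1/2}$ tensor on $\overline M$ which vanishes on $X$ \cite[Lemma~3.7]{Lee}.

\begin{theorem}[Lee {\cite[Theorem C, Proposition D]{Lee}}]\label{lee}
Let $g$ be asymptotically hyperbolic of class $C^{2,1/2}$. Then $L_g$ has no indicial root in $(0,3)$. The maps
\[
L_g\colon H^2\to L^2\qquad\text{and}\qquad L_g\colon C^{2,1/2}_\nu\to C^{0,1/2}_\nu\quad(0<\nu<3)
\]
are Fredholm of index zero, and all have the same kernel.
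\end{theorem}

\begin{theorem}[Chru\'sciel--Delay--Lee--Skinner {\cite[Theorem A]{CDLS}}]\label{cdls}
Suppose that $\dim M=4$, that $\Ric(g)=-3g$, and that $\rho^2g$ is a $C^2$ metric on $\overline M$ whose restriction to $X$ is smooth. Let $\gamma$ be a smooth representative of the conformal infinity. Then there is a $C^1$ identification of a collar of $X$ with $X\times[0,\rho_0)$, equal to the identity on $X$, in which
\begin{equation}\label{collar}
g=\rho^{-2}(\diff\rho^2+\gamma_\rho),
\end{equation}
with $\gamma_0=\gamma$ and $\gamma_\rho$ smooth up to $\rho=0$.
\end{theorem}

We use this collar to define the smooth structure at the boundary, and $g$ is then Poincar\'e--Einstein in the sense of the introduction. By \cite{FG}, $\gamma_\rho=\gamma-\rho^2P_\gamma+O(\rho^3)$, where $P_\gamma$ is the Schouten tensor.

\begin{lemma}\label{product}
Let $F$ be an isometry of such a metric $g$ which extends to a $C^1$ diffeomorphism of $\overline M$, with $F|_X$ preserving $\gamma$. Then $F=F|_X\times\Id$ on the collar \eqref{collar}.
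\end{lemma}

\begin{proof}
Put $s=-\log\rho$. Comparing $F^*(\rho^2g)$ with $\rho^2g$ on $X$ shows that $s\circ F-s\to0$ at infinity. On the collar, $s=\lim_{n\to\infty}\left(n-\operatorname{dist}(\cdot,\{s\geq n\})\right)$, and off the collar this limit is at most $-\log\rho_0$. So $F$ preserves the collar, the function $s$ and its gradient lines.
\end{proof}

\subsection{Chiral curvature identities}

Let $g$ be an oriented 4-dimensional metric with $\Ric=-3g$. The operator $L_g$ preserves the splitting into pure trace and trace-free tensors, and on the former it is $\frac12\nabla^*\nabla+3$. A trace-free tensor is a section of $\Lambda^-\otimes\Lambda^+$, which we view as an anti-self-dual 2-form with values in $\Lambda^+$. The formula of Biquard and Rollin \cite[(4.6)]{BR} (see also \cite[\S1]{BO}) is
\[
L_g=\diff_-\diff_-^*-\Rm_+ .
\]
Here $\diff_-$ is the anti-self-dual part of the coupled exterior derivative, and $\Rm_+$ acts on the factor $\Lambda^+$. Applying this for each orientation, we see that if $g$ is complete with bounded curvature and $h\in H^2$ is trace-free, then
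\begin{equation}\label{BR}
\langle L_gh,h\rangle_{L^2}\geq-\int_M\lambda_\pm|h|^2 .
\end{equation}
We also use Derdzi\'nski's formula \cite{Der}, which in our normalisation reads
\begin{equation}\label{Der}
\Delta W_+=-6W_+-6W_+^2+2\tr(W_+^2)\,\Id .
\end{equation}

Finally we recall how to compute $\Rm_+$. Given an oriented orthonormal coframe $e^0,\dots,e^3$, put $\omega_i=e^0\wedge e^i+e^j\wedge e^l$, where $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. The Levi-Civita connection is $\nabla\omega_i=A_l\otimes\omega_j-A_j\otimes\omega_l$, where the 1-forms $A_i$ are the unique solution of
\begin{equation}\label{structure}
\diff\omega_i=A_l\wedge\omega_j-A_j\wedge\omega_l .
\end{equation}
The self-dual part of $F_i=\diff A_i+A_j\wedge A_l$ is $-\Rm_+(\omega_i)$. This holds for any metric, Einstein or not, if $\Rm_\pm$ denote the diagonal blocks of the curvature operator.

\section{The proofs of Theorems \ref{main} and \ref{symmetry}}\label{proofs}

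\subsection{Non-degeneracy up to the threshold}\label{s-positive}

The first part of Theorem~\ref{main} is the case $\varphi=0$ or $\pi/2$ of the next result. The case $\varphi=\pi/4$ is that of non-positive sectional curvature.

\begin{theorem}\label{positive}
Let $(M,g)$ be an oriented Poincar\'e--Einstein 4-manifold. Suppose there is a smooth function $\varphi$, constant outside a compact set, such that
\[
\Theta:=\lambda_+\cos^2\varphi+\lambda_-\sin^2\varphi+\tfrac12|\diff\varphi|^2\leq0 .
\]
Then $L_g\geq c$ on $L^2$ for some $c>0$.
\end{theorem}

\begin{proof}
It is enough to consider trace-free $h\in H^2$. We have the localisation identity
\[
|\nabla(h\cos\varphi)|^2+|\nabla(h\sin\varphi)|^2=|\nabla h|^2+|\diff\varphi|^2|h|^2 .
\]
Apply \eqref{BR} to $h\cos\varphi$ with the sign $+$, and to $h\sin\varphi$ with the sign $-$. Adding gives $\langle L_gh,h\rangle\geq-\int\Theta|h|^2\geq0$. Since $\lambda_\pm\to-1$ at infinity, so does $\Theta$. Hence a solution of $L_gh=0$ vanishes near infinity, and so everywhere by unique continuation \cite{Aro}. Theorem~\ref{lee} now shows that the non-negative self-adjoint operator $L_g$ is invertible.
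\end{proof}

The rest of the article concerns sharpness. The construction has three steps.
\begin{itemize}
\item We deform Pedersen's metrics on the ball, near their complex hyperbolic limit, keeping a circle symmetry. The symmetry forces $\Rm_+$ to have a double eigenvalue at the origin. We show that this eigenvalue changes sign while $\Rm_+$ remains almost non-positive (Proposition~\ref{ball}).
\item We divide by $\pm1$ and glue in an Eguchi--Hanson space, in a position which the circle does not preserve. The change of sign removes the only obstruction (Proposition~\ref{glued}).
\item We show that the circle action on the boundary cannot extend, for a topological reason, and deduce degeneracy.
\end{itemize}

\subsection{An infinitesimal deformation of Pedersen's metrics}\label{s-pedersen}

Let $\B\subset\C^2$ be the unit ball, and write $r=|z|$ and $x=r^2$. On $S^3$ define
\[
\theta=\sigma_1+i\sigma_2=z_1\diff z_2-z_2\diff z_1,\qquad \sigma_3=\im(\bar z_1\diff z_1+\bar z_2\diff z_2),\qquad \phi=z_1^2,
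\]
so that $\diff\sigma_i=2\sigma_j\wedge\sigma_l$. We pull these back to $\B\setminus0$ by radial projection. For $k\in[\frac12,1]$, Pedersen's metric \cite{Ped} is $g_k=\diff s^2+b^2(\sigma_1^2+\sigma_2^2)+a^2\sigma_3^2$, where
\[
\diff s^2=\frac{4(1-kx)\,\diff r^2}{(1-x)^2(1-kx^2)},\qquad b^2=\frac{4x(1-kx)}{(1-x)^2},\qquad a^2=\frac{4x(1-kx^2)}{(1-x)^2(1-kx)} .
\]
It is a complete $\mathrm U(2)$-invariant solution of $\Ric=-3g$ on $\B$. For $k<1$ it is Poincar\'e--Einstein, and $g_1$ is the complex hyperbolic metric. We use the coframe $(e^0,e^1,e^2,e^3)=(\diff s,b\sigma_1,b\sigma_2,a\sigma_3)$, and write
\[
e=e^1+ie^2,\qquad \mu=\frac a{b^2},\qquad \zeta=\frac{1-x}{1-kx}\in(0,1].
\]
A prime denotes $\partial_s$, so that $a\partial_s=\frac{2x(1-kx^2)}{1-kx}\partial_x$. The curvature of $g_k$ is
\begin{equation}\label{ped-curv}
\Rm_-=-\Id,\qquad \Rm_+=\operatorname{diag}\left(-1+k\zeta^3,\,-1+k\zeta^3,\,-1-2k\zeta^3\right).
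\end{equation}
In particular the sectional curvatures lie in $[-2,-\frac12]$. Since the $g_k$ are Einstein and $\B$ is simply connected, they have bounded geometry to all orders, uniformly in $k$. By \eqref{BR}, $L_{g_k}\geq1$. Hence $L_{g_k}\colon H^{m+2}\to H^m$ has an inverse which is bounded uniformly in $k$.

Define
\[
\psi^2=2x\exp\left(-\int_0^x\frac{k(1-\xi)}{1-k\xi^2}\,\diff\xi\right),\qquad f=\psi^6\,\frac{3-2x}{x},\qquad h_k=\re(f\phi\,e\otimes e).
\]
Note that $\psi'=\psi/a$. The tensor $h_k$ is a smooth function of $x$ times $\re\left(z_1^2(z_1\diff z_2-z_2\diff z_1)^2\right)$. So it is smooth on $\B$, and invariant under $-1$ and under the maps
\[
\iota(z_1,z_2)=(\bar z_1,\bar z_2),\qquad U_\alpha(z_1,z_2)=(e^{i\alpha}z_1,e^{-2i\alpha}z_2).
\]

\begin{lemma}\label{linear}
The tensor $h_k$ is trace-free and divergence-free, and $L_{g_k}h_k=0$. Hence $D_{g_k}h_k=0$.
\end{lemma}

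\begin{proof}
For the moment let $f$ be any function of $s$, and put $T=f\phi\,e\otimes e$. The forms $\diff s,\sigma_3,\theta,\bar\theta$ are $\mathrm{SU}(2)$-invariant, and have weights $0,0,2,-2$ for the centre of $\mathrm U(2)$. By equivariance, the coefficients of $\dv T$ and $L_{g_k}T$ in this coframe restrict to each sphere as spherical harmonics of degree two. These have weight at most $2$, whereas $T$ has weight $6$. So $\dv T=0$, and on each sphere $L_{g_k}T$ is $e\otimes e$ times a holomorphic quadratic. The action of the diagonal torus shows that this quadratic is a multiple of $\phi$.

Thus $L_{g_k}$ acts on $f$ by an ordinary differential operator, which we can read off from its quadratic form. The Levi-Civita connection satisfies
\[
\nabla e=i\left(\frac2a-\mu\right)e^3\otimes e-e\otimes\left(\frac{b'}be^0+i\mu e^3\right).
\]
Moreover $\diff\phi=2i\phi\sigma_3+\diff_H\phi$, where $\diff_H\phi$ is a multiple of $\theta$, and $\int|\diff_H\phi|^2=4\int|\phi|^2$ on the unit sphere. Finally $\langle\mathring RT,T\rangle=-K_{12}|T|^2$, where $K_{12}=4b^{-2}-3\mu^2-(b'/b)^2$ is the sectional curvature of the plane $e_1\wedge e_2$. So, for compactly supported $f$, $\langle L_{g_k}T,T\rangle$ is a constant times $\int(|f'|^2+\mathcal V|f|^2)ab^2\,\diff s$, with
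\[
\mathcal V=\left(\frac6a-2\mu\right)^2+\frac4{b^2}+2\left(\frac{b'}b\right)^2+2\mu^2+2K_{12}=\frac{36}{a^2}-\frac{12}{b^2}.
\]
The equation $L_{g_k}T=0$ is therefore $a(ab^2f')'=(36b^2-12a^2)f$. For our choice of $f$,
\begin{equation}\label{fprime}
ab^2f'=\frac{24\psi^6(2-3kx)}{1-x}.
\end{equation}
After division by $48\psi^6(1-x)^{-2}$, the equation becomes
\[
3(2-3kx)(1-x)+(2-3k)x\,\frac{1-kx^2}{1-kx}=(3-2x)\left(3(1-kx)-\frac{1-kx^2}{1-kx}\right),
\]
which is an identity.
\end{proof}

For $t\in[0,1]$, let $\tilde g_t=g_k\exp(t\,g_k^{-1}h_k)$. When $k<1$ this is a smooth asymptotically hyperbolic metric. Although $h_k$ does not decay, $\tilde g_t$ is Einstein up to an error in $L^2$, with only a logarithmic loss as $k\to1$.

\begin{lemma}\label{error}
Let $\frac12\leq k<1$ and $N=|\log(1-k)|^{1/2}$. With constants independent of $k$ and $t$,
\[
\|h_k\|_{C^m}\leq C_m,\qquad\|E_{\tilde g_t}\|_{H^m}\leq C_mNt^2,\qquad\|\lambda_\pm(\tilde g_t)-\lambda_\pm(g_k)\|_{L^2\cap L^\infty}\leq CNt .
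\]
Moreover $|E_{\tilde g_t}|\leq Cb^{-2}$.
\end{lemma}

\begin{proof}
On $\{x\leq\frac12\}$ everything depends smoothly on $(k,t)\in[\frac12,1]\times[0,1]$, and the claims follow from Lemma~\ref{linear}. On $\{x\geq\frac12\}$, write $\cO(w)$ for a function which, together with each of its derivatives in $s$, in $t$ and along the round $S^3$, is bounded by a constant times $w$, uniformly in $k$ and $t$. We have
\begin{gather*}
\partial_s=r\sqrt{1+kx\zeta}\,(1-x)\partial_x,\qquad (1-x)\partial_x\zeta=\zeta(k\zeta-1),\\
\mu=\frac{\zeta\sqrt{1+kx\zeta}}{2r},\qquad \frac1{b^2}=\frac{(1-x)\zeta}{4x},\qquad \frac1a=\frac{1-x}{2r\sqrt{1+kx\zeta}},\qquad \frac{a'}a-\frac{b'}b=\frac{2kx\zeta}{1+kx\zeta}\,\mu .
\end{gather*}
The first line shows that any smooth function of $(x,\zeta,k)\in[\frac12,1]\times[0,1]\times[\frac12,1]$ is $\cO(1)$. Using also $a\geq b$ and \eqref{fprime}, we get
\[
\mu,\ \frac{a'}a,\ \frac{b'}b,\ f=\cO(1),\qquad \frac1a=\cO(b^{-1}),\qquad \frac{a'}a-\frac{b'}b=\cO(\mu),\qquad f'=\cO(b^{-2}).
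\]
This gives the bound on $h_k$.

Write $\tilde g_t=\diff s^2+\gamma_s$. It has an orthonormal coframe $e^0,\tilde e^1,\tilde e^2,e^3$, obtained by applying $\exp(\frac t2g_k^{-1}h_k)$ to that of $g_k$, and $\tilde e^1\wedge\tilde e^2=e^1\wedge e^2$. We claim that in this coframe the curvature tensor is independent of $t$ modulo $\cO(b^{-2})$.

The shape operator of the spheres is
\[
S=\frac{b'}b\Id+\left(\frac{a'}a-\frac{b'}b\right)e^3\otimes e_3+\cO(b^{-2}).
\]
On each sphere $\diff e^3=2\mu\,\tilde e^1\wedge\tilde e^2$ and $\diff\tilde e^i=c_i\,\tilde e^1\wedge\tilde e^2+\sum_j\cO(a^{-1})\,e^3\wedge\tilde e^j$, with $c_i=\cO(b^{-1})$. So the connection of $\gamma_s$ is given by
\[
\nabla e^3=\mu\,{*e^3}+\cO(a^{-1}),\qquad\langle\nabla\tilde e^1,\tilde e^2\rangle=c_1\tilde e^1+c_2\tilde e^2+\mu e^3+\cO(a^{-1}).
\]
Recall that $\mu/a=b^{-2}$ and that $\mu$ is constant on each sphere. Differentiating the first formula shows that the components of $\Rm(\gamma_s)$ involving $e_3$ are fixed multiples of $\mu^2$, modulo $\cO(b^{-2})$. The second shows that the remaining sectional curvature is $-3\mu^2+\cO(b^{-2})$. The first formula also shows that $\nabla S$ is independent of $t$ modulo $\cO(b^{-2})$, and the same clearly holds for $S$ and $S'$. The claim now follows from the Gauss, Codazzi and Riccati equations.

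Hence $|\lambda_\pm(\tilde g_t)-\lambda_\pm(g_k)|\leq Ctb^{-2}$. By Lemma~\ref{linear}, $E_{\tilde g_t}$ and its first $t$-derivative vanish at $t=0$, so $|\nabla^mE_{\tilde g_t}|\leq C_mt^2b^{-2}$. It remains to note that
\[
\int_{x\geq1/2}b^{-4}\,ab^2\,\diff s=\int_{1/2}^1\frac{\diff x}{2x(1-kx)}\leq CN^2.\qedhere
\]
\end{proof}

\subsection{A double eigenvalue which changes sign}\label{s-ball}

From now on $\delta>0$ is small, $k=1-\delta^4$ and $t\in[0,\delta]$. Thus $N=2|\log\delta|^{1/2}$. In this subsection constants are independent of $\delta$ and $t$.

\begin{proposition}\label{ball}
For small $\delta$ there are metrics $G_t$ on $\B$, for $t\in[0,\delta]$, with $\Ric(G_t)=-3G_t$ and the following properties.
\begin{enumerate}
\item $G_t$ is invariant under $-1$, $\iota$ and $U_\alpha$. It depends continuously on $t$ in $C^7(g_k)$ and in $C^\infty_{\mathrm{loc}}$.
\item $G_t$ is asymptotically hyperbolic of class $C^{2,1/2}$, with the same smooth boundary metric as $\tilde g_t$.
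\item $L_{G_t}$ has no $L^2$-kernel, and $\|\max(\lambda_+(G_t),0)\|_{L^2\cap L^\infty}\leq CN\delta$.
\item At the origin, $\re(\diff z_1\wedge\diff z_2)$ is an eigenvector of $\Rm_+(G_t)$. Its eigenvalue $\lambda(t)$ satisfies $\lambda(0)<0<\lambda(\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)--(3)]
As maps $H^{10}\to H^8$, the operators $L_{\tilde g_t}$ and $L_{g_k}$ differ by $O(\delta)$. So $L_{\tilde g_t}$ has a uniformly bounded inverse. By bounded geometry, $H^8$ is an algebra and $H^{10}\subset C^7$, with uniform constants. By \eqref{Qform} and Lemma~\ref{error}, the map $v\mapsto-L_{\tilde g_t}^{-1}(E_{\tilde g_t}+Q_{\tilde g_t}(v))$ is a contraction of a small ball in $H^{10}$. Its fixed point satisfies
\begin{equation}\label{vt}
\|v_t\|_{H^{10}}\leq CNt^2.
\end{equation}
It is continuous in $t$, invariant by uniqueness, and smooth by elliptic regularity. Lemma~\ref{gauge} shows that $G_t=\tilde g_t+v_t$ is Einstein. This proves (1). From \eqref{ped-curv}, \eqref{vt} and Lemma~\ref{error} we get the bound on $\lambda_+$, and also $\lambda_-\leq-\frac12$. Now \eqref{BR} gives (3).

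For (2) we fix $\delta$ and $t$ and drop the subscripts. By Theorem~\ref{lee}, $L$ is invertible on the weighted H\"older spaces. Write $Q(v)=\mathcal Av$, where $\mathcal A$ is a linear second-order operator whose coefficients tend to zero at infinity in $C^1$. This is possible because $v\in H^{10}$. Choose a cut-off function $\chi$, equal to $1$ near infinity and supported so far out that $L+\chi\mathcal A$ is invertible both as a map $H^2\to L^2$ and as a map $C^{2,1/2}_2\to C^{0,1/2}_2$.

The tensor $\rho^2E$ is smooth on $\overline\B$ and $|E|=O(\rho^2)$, so $E$ itself is smooth on $\overline\B$. Thus
\[
(L+\chi\mathcal A)v=-E-(1-\chi)Q(v)\in C_2^{0,1/2}.
\]
It follows that $v\in C^{2,1/2}_2$, and so $Q(v)\in C_4^{0,1/2}$. As $2$ is not an indicial root, there is a smooth tensor $w$ on $\overline\B$ with $Lw+E\in C^{0,1/2}_3$. Then $L(v-w)\in C^{0,1/2}_{5/2}$, whence $v-w\in C^{2,1/2}_{5/2}$. This proves (2).
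\end{proof}

Part (4) is a second-order effect. We will extract it from \eqref{Der} and a first-order computation on the complex hyperbolic plane. Put $y=(1-x)/(1+x)$. When $k=1$,
\[
b^2=\frac{2(1-y)}y,\qquad a^2=\frac{2(1-y)}{y^2},\qquad f=(1-y)^2(1+5y),\qquad a\partial_s=-2(1-y)\partial_y .
\]
On radial functions $\Delta=(ab^2)^{-1}\partial_s(ab^2\partial_s)$, and so
\begin{equation}\label{powers}
(6-\Delta_{g_1})\,y^j=-2(j-3)(j+1)\,y^j+2j^2y^{j+1}.
\end{equation}

The eigenvalues of $W_+(g_1)$ are $1,1,-2$. For a metric near $g_1$ we denote them by $w_1,w_2$ and $w_3=-2-u$, and we write $\omega$ for the unit eigenform of the simple eigenvalue $w_3$. The functions $u$, $(w_1-w_2)^2$ and $|\nabla\omega|^2$ depend smoothly on the 3-jet of the metric.

\begin{lemma}\label{variation}
Along a path of metrics $g_1+th_1+O(t^2)$ we have $u=O(t^2)$ and
\begin{align*}
(w_1-w_2)^2&=900\,t^2(1-y)^2y^4(7y-3)^2|\phi|^2+O(t^3),\\
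|\nabla\omega|^2&=900\,t^2(1-y)^3y^4|\phi|^2+O(t^3).
\end{align*}
\end{lemma}

\begin{proof}
We use the coframe $e^0,\tilde e^1,\tilde e^2,e^3$, and a dot for $\partial_t$ at $t=0$. Put $\Omega=\omega_1+i\omega_2$ and $\bar A=A_1-iA_2$. Equations \eqref{structure} become
\[
\diff\bar\Omega=iA_3\wedge\bar\Omega-i\bar A\wedge\omega_3,\qquad\diff\omega_3=-\im(\bar A\wedge\Omega).
\]
At $t=0$ we have $\Omega=(e^0+ie^3)\wedge e$, $\bar A=0$ and $A_3=\beta\sigma_3$, where $\beta=3(1-y)/y$. The variation of the frame is $\dot\omega_3=0$ and $\dot{\bar\Omega}=\frac12f\phi\,(e^0-ie^3)\wedge e$. Since $\diff(\phi\theta)=4i\sigma_3\wedge\phi\theta$,
\[
(\diff-iA_3\wedge)\dot{\bar\Omega}=-\tfrac i2\left((fab)'+(4-\beta)fb\right)\diff s\wedge\sigma_3\wedge\phi\theta .
\]
As $\theta\wedge\Omega=0$, the linearised equations are solved by $\dot A_3=0$ and $\dot{\bar A}=\kappa\phi\theta$, where
\[
\kappa=\frac{(fab)'+(4-\beta)fb}{2a}=30(1-y)^2y^{3/2}.
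\]
This function satisfies $a\kappa'=(4-\beta)\kappa$. It follows that $\dot F_3=0$ and
\[
\dot F_1-i\dot F_2=(\diff-iA_3\wedge)(\kappa\phi\theta)=q\,\Omega,\qquad q=\frac{(4-\beta)\kappa}{ab}\phi=15(1-y)y^2(7y-3)\phi .
\]
So the variation of the matrix of $\Rm_+$ has vanishing third row and column, and its upper $2\times2$ block has eigenvalues $\pm|q|$. Hence $\dot u=0$ and $(w_1-w_2)^2=4t^2|q|^2+O(t^3)$. Also $\omega=\omega_3/\sqrt2+O(t^2)$, so the leading coefficient of $|\nabla\omega|^2$ is $|\dot{\bar A}|^2=2\kappa^2|\phi|^2/b^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ball}(4)]
Invariance under $U_\alpha$ forces $G_t$ to have the form $p_1|\diff z_1|^2+p_2|\diff z_2|^2$ at the origin. The real and imaginary parts of $\diff z_1\wedge\diff z_2$ span a plane in $\Lambda^+$, which $U_\alpha$ rotates. So $\Rm_+$ acts on this plane by a scalar $\lambda(t)$. By \eqref{ped-curv}, $\lambda(0)=k-1<0$.

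Now consider $G_\delta$ on the ball $\B_\delta=\{x\leq1-\delta\}$. Here the ratios $(1-kx)/(1-x)$ and $(1-kx^2)/(1-x^2)$ are $1+O(\delta^3)$. So $g_k-g_1$ and $h_k-h_1$ are $O(\delta^3)$, as are their $g_1$-covariant derivatives. By \eqref{vt},
\begin{equation}\label{close}
G_\delta=g_1+\delta h_1+O(N\delta^2)\qquad\text{in }C^7(\B_\delta,g_1).
\end{equation}
In particular $u$ is defined on $\B_\delta$, and $u(0)=2\lambda(\delta)$. By Lemma~\ref{variation}, $u=O(N\delta^2)$ in $C^2$.

The Laplacian of the simple eigenvalue $w_3$ is $\langle(\Delta W_+)\omega,\omega\rangle-2\langle(W_+-w_3)\nabla\omega,\nabla\omega\rangle$. Since $\tr W_+^2=\frac32w_3^2+\frac12(w_1-w_2)^2$, equation \eqref{Der} gives
\[
(6-\Delta_{G_\delta})u=(w_1-w_2)^2-3u^2-2\langle(W_+-w_3)\nabla\omega,\nabla\omega\rangle .
\]
On the orthogonal complement of $\omega$ we have $W_+-w_3=3+O(\delta)$. We substitute from Lemma~\ref{variation} and \eqref{close}, and replace $\Delta_{G_\delta}$ by $\Delta_{g_1}$. The total error is $O(N\delta^3)$, because $w_1-w_2$ and $\nabla\omega$ are $O(\delta)$ and appear quadratically. Let $\bar u$ be the average of $u$ over $\mathrm U(2)$. The average of $|\phi|^2$ is $1/3$, so
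\[
(6-\Delta_{g_1})\bar u=300\,\delta^2(1-y)^2y^4\left((7y-3)^2-6(1-y)\right)+O(N\delta^3).
\]
The coefficient of $\delta^2$ is $300(3y^4-42y^5+124y^6-134y^7+49y^8)$. By \eqref{powers} this equals $(6-\Delta_{g_1})P$, where
\[
P=\tfrac12y^3\left(300y^4-850y^3+774y^2-207y-15\right).
\]

Thus $(6-\Delta_{g_1})(\bar u-\delta^2P)=O(N\delta^3)$. On $\partial\B_\delta$ we have $y\leq\delta$, so there $|\bar u-\delta^2P|\leq CN\delta^2\leq CN\delta^3/y$. Since $(6-\Delta_{g_1})y^{-1}=2$, the maximum principle gives $|\bar u-\delta^2P|\leq CN\delta^3/y$ throughout $\B_\delta$. At the origin $y=1$ and $P=1$. Therefore
\[
2\lambda(\delta)=\delta^2+O(N\delta^3),
\]
which is positive for small $\delta$.
\end{proof}

\subsection{Gluing in an Eguchi--Hanson space}\label{s-gluing}

We now fix $\delta$, and allow constants to depend on it. We follow the method of \cite{Biq13}. The details are included because we must stay within the given family of conformal infinities, and must control $\Rm_+$ on the bubble.

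First we arrange that $z$ is a system of normal coordinates for $G_t$ on $\{r\leq2r_0\}$, for some fixed $r_0$. To do so we pull back by diffeomorphisms which are continuous in $t$, commute with the symmetries, and equal the identity outside a compact set. For $g_k$ a radial map does this. For the nearby metric $G_t$ we correct that map using a cut-off function and the exponential map in the frame $p_j^{-1/2}\partial_{z_j}$. Proposition~\ref{ball} is unaffected, and now
\[
G_t=g_\euc+H+O(r^3),\qquad H(\xi,\xi)=-\tfrac13\left\langle\Rm_{G_t}(0)(z\wedge\xi),z\wedge\xi\right\rangle .
\]

The Eguchi--Hanson metric of size $\tau$ is
\[
\eh_\tau=\frac{\diff r^2}{1-\tau^4r^{-4}}+r^2(1-\tau^4r^{-4})\sigma_1^2+r^2(\sigma_2^2+\sigma_3^2).
\]
It lives on $\{r\geq\tau\}/{\pm1}$, with the circles $\sigma_2=\sigma_3=0$ collapsed at $r=\tau$. It is Ricci-flat with $W_+=0$, and $r$ is a smooth function on it. Notice that the distinguished direction is $\sigma_1$, not $\sigma_3$. It corresponds to the complex structure on $\R^4$ with K\"ahler form $\re(\diff z_1\wedge\diff z_2)$. The unitary group of \emph{this} complex structure acts by isometries. It contains $\iota$, but not the circle $U_\alpha$.

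Let $M\cong T^*S^2$ be the region $\{r<1\}$. Fix a cut-off function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
\eta=\tau^{3/5},\qquad\hat g=\chi(r/\eta)\,\eh_\tau+(1-\chi(r/\eta))\,G_t .
\]
This is an $\iota$-invariant metric on $M$. We abbreviate $E_{\hat g},L_{\hat g},Q_{\hat g}$ to $E,L,Q$.

Take $\rho=1-r^2$, and let $\cX,\cY$ be the Banach spaces of $\iota$-invariant symmetric 2-tensors with norms
\begin{align*}
\|v\|_\cX&=\sup\ r^{1/4}\rho^{-5/2}\left(|v|+r|\nabla v|+r^2|\nabla^2v|+r^{5/2}[\nabla^2v]_{1/2}\right),\\
\|w\|_\cY&=\sup\ r^{9/4}\rho^{-5/2}\left(|w|+r^{1/2}[w]_{1/2}\right).
\end{align*}
The H\"older seminorms are taken on balls whose radius is a small multiple of $r$. At this scale $\hat g$ has uniformly bounded geometry, and different values of $t$ give uniformly equivalent norms. In this subsection constants are independent of $t$ and $\tau$.

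\begin{proposition}\label{glued}
For every small $\tau$ there are $t\in(0,\delta)$ and $v\in\cX$, with $\|v\|_\cX\leq C\tau^{27/20}$, such that $g=\hat g+v$ satisfies $\Ric(g)=-3g$.
\end{proposition}

We need the following fact \cite[Proposition~1.1]{Biq13}. On Eguchi--Hanson space, the solutions of $\Delta_Lv=0$ which decay like a negative power of $r$ are spanned by the three tensors $\varpi\otimes\omega_i\in\Lambda^-\otimes\Lambda^+$, and these are divergence-free. Here $e^i$ is now the diagonal coframe of $\eh_\tau$, and $\varpi=r^{-4}(e^0\wedge e^1-e^2\wedge e^3)$. The map $\iota$ fixes $\varpi$ and $\omega_1$, and changes the signs of $\omega_2$ and $\omega_3$. So only the first tensor is invariant. We cut it off, setting
\[
\ob=\chi(r/r_0)\,\frac{\tau^4}{r^4}\left((e^0)^2+(e^1)^2-(e^2)^2-(e^3)^2\right).
\]
We have $\hat g=\eh_\tau$ for $r\leq\eta$, and $\hat g-\eh_\tau=O(r^2)$ for $\eta\leq r\leq2r_0$, with the corresponding bounds on derivatives. Hence $|L\ob|\leq C\tau^4r^{-4}$. Integrating, and using that $L$ is self-adjoint, we find
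\begin{equation}\label{o-estimates}
\begin{gathered}
\|\ob\|^2_{L^2}\geq C^{-1}\tau^4,\qquad\|\ob\|_\cY\leq C\tau^{9/4},\\
|\langle w,\ob\rangle_{L^2}|\leq C\tau^{7/4}\|w\|_\cY,\qquad|\langle Lv,\ob\rangle_{L^2}|\leq C\tau^{15/4}\|v\|_\cX .
\end{gathered}
\end{equation}
Let $\cX_0\subset\cX$ be the hyperplane on which $\int_{r\leq2\tau}\langle v,\ob\rangle=0$.

\begin{lemma}\label{inverse}
For small $\tau$, the map $(v,\ell)\mapsto Lv-\ell\ob$ is an isomorphism $\cX_0\oplus\R\to\cY$, and $\|v\|_\cX\leq C\|Lv-\ell\ob\|_\cY$.
\end{lemma}

\begin{proof}
By Theorem~\ref{lee} and self-adjointness, the range of $L$ is the $L^2$-orthogonal complement of its kernel. So $L$ has index zero on $\iota$-invariant tensors, and the map in question has index zero too. It remains to prove the estimate. Pairing with $\ob$ and using \eqref{o-estimates} gives
\[
\|\ell\ob\|_\cY\leq C\|Lv-\ell\ob\|_\cY+C\tau^2\|v\|_\cX .
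\]
So it suffices to show that $\|v\|_\cX\leq C\|Lv\|_\cY$ on $\cX_0$.

If this fails, there are $\tau_j\to0$, $t_j\to t$ and $v_j\in\cX_0$ with $\|v_j\|_\cX=1$ and $\|Lv_j\|_\cY\to0$. By the Schauder estimates there are points $p_j$ at which $r^{1/4}\rho^{-5/2}|v_j|\geq c>0$. We pass to subsequences freely.

Lifted to $\B\setminus0$, the $v_j$ converge locally to a solution of $L_{G_t}v=0$ with $|v|\leq Cr^{-1/4}\rho^{5/2}$. The singularity is removable and $v\in L^2$, so $v=0$ by Proposition~\ref{ball}(3). Thus $v_j\to0$ locally in $C^{2,1/2}$. The operators $L_{G_t}\colon C^{2,1/2}_{5/2}\to C^{0,1/2}_{5/2}$ form a compact family of isomorphisms. Applying their inverses, we see that $(1-\chi(r/r_0))v_j\to0$ in $C^{2,1/2}_{5/2}$. It follows that $r_j=r(p_j)\to0$.

Now multiply the metric by $r_j^{-2}$ and $v_j$ by $r_j^{-2+1/4}$. In the limit we obtain a non-zero solution of $\Delta_Lv=0$ with $|v|\leq Cr^{-1/4}$. If $r_j/\tau_j\to\infty$, it lifts to a harmonic tensor on $\R^4\setminus0$. Its singularity is removable and it decays, so it vanishes. If $r_j/\tau_j$ is bounded, it is an $\iota$-invariant tensor on Eguchi--Hanson space, and hence a multiple of $\varpi\otimes\omega_1$. The condition defining $\cX_0$ makes this multiple zero. In both cases we have a contradiction.
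\end{proof}

The next lemma is Biquard's obstruction, computed in our setting.

\begin{lemma}\label{obstruction}
We have $\|E\|_\cY\leq C\tau^{27/20}$ and $\langle E,\ob\rangle_{L^2}=\pi^2\tau^4\left(\lambda(t)+O(\tau^{2/5})\right)$.
\end{lemma}

\begin{proof}
For $r\geq2\eta$, $E=0$. For $r\leq\eta$, $E=3\,\eh_\tau$, which is pointwise orthogonal to $\ob$. In between,
\[
E=3g_\euc+\left(\tfrac12\nabla^*\nabla-\dv^*B\right)\big((1-\chi(r/\eta))H\big)+O(\tau^4\eta^{-6}+\eta),
\]
where the operators are Euclidean, and each derivative costs a factor $\eta^{-1}$. The error term is $O(\tau^{2/5})$. So $E$ is bounded and $\|E\|_\cY\leq C\eta^{9/4}=C\tau^{27/20}$.

On the annulus, $\tau^{-4}\ob$ agrees up to a relative error $O(\tau^4\eta^{-4})$ with its Euclidean counterpart $\ob_\infty$. This is harmonic, trace-free, divergence-free and homogeneous of degree $-4$. Integrating by parts and rescaling,
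\[
\tau^{-4}\langle E,\ob\rangle_{L^2}=\int_{S^3/\pm1}\big(-3\langle H,\ob_\infty\rangle-(BH)(\partial_r)\big)+O(\tau^{2/5}).
\]
We have $H(\partial_r,\cdot)=0$ and $\tr H=r^2$, so $(BH)(\partial_r)=2$ on $S^3$. Also $\langle H,\ob_\infty\rangle=-\frac23K-1$, where $K$ is the sectional curvature of $G_t$ at the origin on the plane $e_0\wedge e_1$. So the integrand is $2K+1$.

Now $e^0\wedge e^1=\frac12(\omega_1+\omega_1^-)$, where $\omega_1=\re(\diff z_1\wedge\diff z_2)$ is constant, and $\omega_1^-$ is uniformly distributed over a sphere in $\Lambda^-$ as the point of $S^3$ varies. The average of $2K$ is therefore $\lambda(t)+\frac13\tr\Rm_-=\lambda(t)-1$. Since $S^3/{\pm1}$ has volume $\pi^2$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{glued}]
By \eqref{Qform}, if $\|v_1\|_\cX$ and $\|v_2\|_\cX$ are small compared with $\tau^{1/4}$ then
\[
\|Q(v_1)-Q(v_2)\|_\cY\leq C\tau^{-1/4}\left(\|v_1\|_\cX+\|v_2\|_\cX\right)\|v_1-v_2\|_\cX .
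\]
Lemmas \ref{inverse} and \ref{obstruction} and the contraction principle give, for each $t\in[0,\delta]$, a solution $(v,\ell)\in\cX_0\oplus\R$ of
\[
E+Lv+Q(v)=\ell\ob,\qquad\|v\|_\cX\leq C\tau^{27/20}.
\]
For fixed $\tau$ it depends continuously on $t$. Pair the equation with $\ob$. By \eqref{o-estimates}, the term $Lv$ contributes $O(\tau^{51/10})$ and the term $Q(v)$ contributes $O(\tau^{21/5})$. Hence
\[
\ell\,\|\ob\|_{L^2}^2=\pi^2\tau^4\left(\lambda(t)+O(\tau^{1/5})\right).
\]
For small $\tau$, Proposition~\ref{ball}(4) shows that $\ell<0$ at $t=0$ and $\ell>0$ at $t=\delta$. So $\ell=0$ for some $t$, and there $\Phi_{\hat g}(v)=0$. By elliptic regularity $v$ is smooth, and Lemma~\ref{gauge} completes the proof.
\end{proof}

The estimate on $v$ does not by itself bound $\Rm_+$ on the bubble. For that we use \eqref{Der}, which does not involve the large tensor $W_-$.

\begin{lemma}\label{curvature}
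Given $\epsilon>0$, if first $\delta$ and then $\tau$ are chosen small enough, the metric $g$ of Proposition~\ref{glued} has $\sup\lambda_+<\epsilon$ and $\|\max(\lambda_+,0)\|_{L^2}<\epsilon$.
\end{lemma}

\begin{proof}
The tensor $W_+(\hat g)$ vanishes for $r\leq\eta$ and is uniformly bounded elsewhere. Since $r\geq\tau$,
\[
|W_+(g)|^2\leq C\left(1+\tau^{27/10}r^{-9/2}\right)\leq C\left(1+\tau^{6/5}r^{-3}\right).
\]
So \eqref{Der} gives $|\Delta W_+|\leq C_1(1+\tau^{6/5}r^{-3})$.

For the metric $\eh_\tau$ one has $\Delta r^2=8$ and $\Delta r^{-1}=-r^{-3}(1+3\tau^4r^{-4})$. On $\{r\leq r_1\}$, the metrics $g$ and $\eh_\tau$ differ by $O(r_1^2+\tau^{11/10})$ in the scale-invariant $C^1$ norm. So if $r_1$ and $\tau$ are small, the function $\Psi=r^2-\tau^{6/5}r^{-1}$ satisfies
\[
\Delta_g\Psi\geq\tfrac12\left(1+\tau^{6/5}r^{-3}\right)\qquad\text{on }\{r\leq r_1\}.
\]

Suppose that $\lambda_++3C_1\Psi$ had an interior maximum in this region. Extend a unit top eigenvector $\omega$ of $W_+$ from that point by radial parallel transport. The smooth function $\langle W_+\omega,\omega\rangle+3C_1\Psi$ would then have both a local maximum and positive Laplacian there, which is impossible. Hence
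\[
\sup_{r\leq r_1}\lambda_+\leq\sup_{r=r_1}\lambda_++3C_1\left(r_1^2+\tau^{1/5}\right).
\]
The region $\{r\leq r_1\}$ has volume $O(r_1^4)$. On its complement, $\lambda_+(g)-\lambda_+(G_t)\to0$ in $L^2\cap L^\infty$ as $\tau\to0$. The lemma now follows from Proposition~\ref{ball}(3), by choosing $\delta$, then $r_1$, then $\tau$.
\end{proof}

\subsection{Completing the proof of sharpness}\label{s-end}

Let $g$ be as in Lemma~\ref{curvature}. It is $\iota$-invariant and asymptotically hyperbolic of class $C^{2,1/2}$. Its conformal infinity is that of $\tilde g_t$, and so has a smooth representative $\gamma$ on $X=S^3/{\pm1}$ which is invariant under $\iota$ and under the effective circle action $U_\alpha$. By Theorem~\ref{cdls}, $g$ is Poincar\'e--Einstein. We fix the collar \eqref{collar} determined by $\gamma$.

\begin{lemma}\label{no-extension}
The map $U_{\pi/2}\colon X\to X$ does not extend to an isometry of $g$.
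\end{lemma}

\begin{proof}
Suppose that $F$ is an extension. By Lemma~\ref{product}, the isometries $F$ and $\iota$ act as products on the collar. So the relations $F^4=\Id$ and $\iota F\iota=F^{-1}$ hold on the collar, and therefore on all of $M$.

On $X$ we have $F[z_1,z_2]=[-iz_1,z_2]$. The fixed set of this map is the single circle $\Gamma=\{z_1=0\}$, which generates $H_1(X;\Z)=\Z/2$. Let $\Sigma$ be the component of the fixed set of $F$ in $\overline M$ which contains $\Gamma$. It is a compact connected surface with $\partial\Sigma=\Gamma$. Since $F$ has finite order, the eigenvalues of $\diff F$ on the normal bundle of $\Sigma$ are constant, and on the collar they are $\pm i$. So $\diff F$ is a complex structure on the normal bundle, and $\Sigma$ is orientable.

The class $[\Sigma]\in H_2(\overline M,X;\Z)\cong\Z$ is non-zero, because its boundary is $[\Gamma]$. The map $\iota$ preserves $\Sigma$ and reverses the orientation of $\Gamma$. Hence $\iota_*[\Sigma]=-[\Sigma]$. But $\iota$ belongs to a connected group acting on $(\overline M,X)$, namely the unitary group of the Eguchi--Hanson space. So $\iota_*$ is the identity, a contradiction.
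\end{proof}

Let $V$ be a vector field on $\overline M$ which generates $U_\alpha\times\Id$ near $X$. Shrinking the collar, we assume that this holds throughout it.

\begin{proof}[Proof of Theorem~\ref{main}]
The first part was proved in \S\ref{s-positive}. In view of Lemma~\ref{curvature}, it remains to show that $g$ is degenerate. We use the classical argument that boundary symmetries of a non-degenerate metric extend.

The field $V$ preserves $\gamma$ and $P_\gamma$. So $\cL_Vg$ and all its covariant derivatives have norm $O(\rho^3)$, and $\cL_Vg$ lies in every $H^m$. For any vector field $Z$ we have $B_g(\cL_Zg)=(\nabla^*\nabla+3)Z^\flat$. Hence there is a field $Z$, lying in every $H^m$, for which
\[
h=\cL_{V-Z}\,g
\]
satisfies $B_gh=0$. As $h$ is a Lie derivative, $D_gh=0$. So $h\in L^2$ and $L_gh=0$.

Suppose that $h=0$, so that $Y=V-Z$ is a Killing field. Put $s=-\log\rho$ on the collar. Its gradient lines are geodesics, so $g(Y,\nabla s)$ is constant along them. This quantity equals $-g(Z,\nabla s)$, which tends to zero at infinity. So $Y(s)=0$, and hence $[Y,\nabla s]=0$. It follows that on the collar $Z=V-Y$ is tangent to $X$ and independent of $\rho$. Since $|Z|_g\to0$, we get $Z=0$ there. The time $\pi/2$ flow of $Y$ is then an isometry extending $U_{\pi/2}$, contrary to Lemma~\ref{no-extension}. So $h\neq0$, and $g$ is degenerate.
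\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetry}]
The angles $\alpha$ for which $U_\alpha$ extends to an isometry form a subgroup of the circle. It is closed, by Lemma~\ref{product} and the Arzel\`a--Ascoli theorem, and it is proper by Lemma~\ref{no-extension}. So it is finite.

Let $\hat U_\alpha$ be the flow of $V$. The metrics $g_\alpha=\hat U_\alpha^*g$ are Poincar\'e--Einstein with conformal infinity $[\gamma]$. If $g_\alpha=F^*g$ for a diffeomorphism $F$ of $\overline M$ fixing $X$ pointwise, then $\hat U_\alpha\circ F^{-1}$ is an isometry of $g$ extending $U_\alpha$. This is impossible for small $\alpha\neq0$.
\end{proof}

\end{document}
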